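\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\h}{\frac{1}{2}}
\newcommand{\tha}{\frac{3}{2}}
\newcommand{\Aq}{\mathcal{A}_q}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bt}{\mathsf{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Universal TT-relations for $\Aq$ via symmetric tensors]{Universal TT-relations for the centrally extended\\ $q$-Onsager algebra via symmetric tensors}
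\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bt^{(j)}(u)$ be the universal spin-$j$ transfer matrices of $\Aq$, the alternating central extension of the $q$-Onsager algebra. Baseilhac, Gainutdinov and Lemarthe derived their fusion hierarchy, the universal TT-relations, from a conjecture on a universal K-matrix. We give a short proof of the same relations, for all spins and all boundary parameters, without the conjecture. We write $\bt^{(j)}(u)$ as the trace of one operator over the symmetric tensors of degree $2j$, and we remove from this operator either its last tensor factor or its last two. Both steps follow from identities for spin-$\h$ matrices. The K-operator enters only through its reflection equation at the point $v=qu$, so the result holds in every reflection algebra attached to the six-vertex R-matrix.
\end{abstract}

\maketitle
\tableofcontents

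\section{Introduction}

\subsection{Background \& motivations}
The transfer matrices of a spin chain of XXZ type are labelled by an auxiliary spin $j$. They obey a three-term recursion in $j$, called the fusion hierarchy or the TT-relations. For closed chains it comes from the fusion procedure~\cite{KRS81,KR87}: at special ratios of the spectral parameters a product of monodromy matrices is block triangular, so its trace is a sum of two traces.

For the open chains of Sklyanin~\cite{Sk88}, fusion was developed in~\cite{MN92}. Hierarchies for all spins were given by Zhou~\cite[Thm.\,1]{Zh96} for the six- and eight-vertex models, in~\cite{BPO96} for face models, and by Isaev~\cite[Prop.\,2]{Is07} for Hecke chains of Temperley--Lieb type with one free end. For quantum symmetric pairs, Appel and Vlaar~\cite{AV25} used universal K-matrices to construct boundary transfer matrices that respect the product in the Grothendieck ring.

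Baseilhac, Gainutdinov and Lemarthe~\cite{BGL} formulated the hierarchy inside $\Aq$, the alternating central extension of the $q$-Onsager algebra. One identity then covers all quantum spins and inhomogeneities, with general integrable boundary conditions. Their main result~\cite[Thm.\,3.3]{BGL} assumes that $\Aq$ has a universal K-matrix which evaluates, up to a central factor, to the fundamental K-operator; see~\cite[Conj.\,3.1]{BGL} and~\cite{LBG}. This conjecture supplies two identities for fused K-operators, namely a reduction formula and a second fusion formula. The TT-relations have since been applied to refined $q$-characters in~\cite{BG26}, where a universal K-matrix of the required type is still conjectural.

\subsection{Goal \& approach}
Our goal is a proof that needs no conjecture and no theory of fused matrices beyond their definition. Let $V=\C^2$ and $n=2j$. Let $S^n\subset V^{\otimes n}$ be the space of ordinary symmetric tensors, and $\omega\colon V\otimes V\to\C$ the standard skew form. The universal transfer matrix $\bt^{(j)}(u)$ turns out to be the trace over $S^n$ of a product $M_n$ of spin-$\h$ matrices with spectral parameters $x_1,\dots,x_n$. This product has two properties:
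\begin{itemize}
\item[(i)] tracing out the last factor gives $\tr_n M_n=M_{n-1}\,\bt^{(\h)}(x_n)$;
\item[(ii)] contracting the last two factors gives $\omega_{n-1,n}M_n=-M_{n-2}\,\delta(x_{n-1})\,\omega_{n-1,n}$, where $\delta$ is a normalized product of two quantum determinants.
\end{itemize}
The TT-relation is then the additivity of the trace of $M_n$ in the exact sequence
\begin{equation}\label{exact}
0\longrightarrow S^n\longrightarrow S^{n-1}\otimes V\xrightarrow{\ \omega_{n-1,n}\ }S^{n-2}\longrightarrow 0\ .
\end{equation}

\subsection{Main results}
We keep the definitions and normalizations of~\cite{BGL}. In Theorem~\ref{main} we prove, unconditionally and for all $j\in\h\mathbb{N}_+$, that
\begin{equation}\label{TT}
\bt^{(j)}(u)=\bt^{(j-\h)}(uq^{-\h})\,\bt^{(\h)}(uq^{j-\h})+\frac{\Gamma(uq^{j-\tha})\,\Gamma_+(uq^{j-\tha})}{c(u^2q^{2j})\,c(u^2q^{2j-2})}\,\bt^{(j-1)}(uq^{-1})
\end{equation}
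in $\Aq((u^{-1}))$. Here $c(u)=u-u^{-1}$, $\bt^{(0)}=1$, $\bt^{(-\h)}=0$, and $\Gamma$, $\Gamma_+$ are the quantum determinants~\eqref{qdet}.

Apart from the $q$-binomial theorem, three standard facts are quoted. They are the Yang--Baxter equation~\eqref{YB}, the fact that the scalar matrix~\eqref{Kbar} solves the reflection equation, and the centrality of $\Gamma(u)$. The last one serves only to write $\Gamma$ on the left in~\eqref{TT}.

Compared with~\cite[App.\,C]{BGL}, the proof drops the conjecture and the two identities drawn from it. It also drops the reflection equations and crossing symmetry for fused matrices, and the auxiliary maps $\bar{\cE},\bar{\cF},\mathcal H,\bar{\mathcal H}$ with their relations. Compared with~\cite{Zh96,Is07}, it uses no symmetrizers, and so none of the fused identities or projector recursions that come with them. In~\cite{BGL,Is07} the identity operator is split into two terms, and much of the work goes into recognizing a transfer matrix in the second one. Here that term is a trace on a quotient, and it is read off from (ii).

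Several ideas are borrowed. Triangularity together with additivity of the trace is the classical mechanism of~\cite{KRS81,KR87,MN92}. Its closest versions are~\cite{Zh96,Is07}, and both contain products of the form~\eqref{Theta}. The partial trace in (i) is a form of Sklyanin's crossing argument~\cite{Sk88}, and a Hecke algebra version of it appears in the proof of~\cite[Prop.\,1]{Is07}. The sequence~\eqref{exact} is the Koszul complex in two variables, used here as in the proof of the quantum MacMahon theorem in~\cite{HL07}. Proposition~\ref{prop:Y} is equivalent to the transposition symmetry of~\cite[Sec.\,2.5.3]{BGL}. We prove it with Baxter's product vectors~\cite{Bax73} and the usual Yang--Baxter argument for the symmetry of a partition function, as in~\cite{Ku02}.

\smallskip
Section~\ref{sec2} gives the definitions and realizes the fused matrices on symmetric tensors. Section~\ref{sec3} proves the TT-relations, and Section~\ref{sec4} records some consequences. Appendix~\ref{appA} checks that our formula for the fusion maps is the one of~\cite{BGL}.

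\medskip
\noindent{\bf Conventions:}
The number $q\in\C^*$ is not a root of unity, and $q^{\h}$ is fixed. We write $[m]_q=c(q^m)/c(q)$, with the corresponding factorials $[m]_q!$ and binomials $\qbin{n}{k}$. We also set
\begin{equation}\label{d}
d(z)=c(z)\,c(q^2z)=c(qz)^2-c(q)^2\ ,\qquad\text{so that}\qquad d(q^{-2}z^{-1})=d(z)\ .
\end{equation}
The space $V$ has basis $e_0,e_1$ and matrix units $e_{\alpha\beta}$. The flip of $V\otimes V$ is $\cP$, and $\omega$ is the row vector $(0,1,-1,0)$. The space $V^{(j)}=\C^{2j+1}$ has basis $v_0,\dots,v_{2j}$, and $V^{(\h)}=V$. As usual, subscripts on R- and K-matrices, on $\omega$ and on $\tr$ name tensor factors.

Throughout, $B$ is a unital associative $\C$-algebra. Operators are matrices over $B((u^{-1}))$, and rational functions are expanded in $u^{-1}$. An operator $Z$ \emph{preserves} a complex subspace $W$ if $ZW\subset B((u^{-1}))\otimes W$. All changes of basis are complex, so traces over invariant subspaces and quotients behave as they do over a field.

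\section{Fused K-operators and K-matrices on symmetric tensors}\label{sec2}
Section~\ref{sec:def} defines the objects in~\eqref{TT}, and Section~\ref{sec:local} proves the spin-$\h$ identities that we need. In Sections~\ref{sec:X} and~\ref{sec:Y} the fused K-operator and the fused dual K-matrix are identified with the restrictions to $S^n$ of two explicit products.

\subsection{Definitions}\label{sec:def}
The R-matrix
\[
R(u)=\begin{pmatrix}c(qu)&0&0&0\\0&c(u)&c(q)&0\\0&c(q)&c(u)&0\\0&0&0&c(qu)\end{pmatrix}
\]
is symmetric, commutes with $\cP$, and satisfies
\begin{equation}\label{YB}
R_{12}(u/v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u/v)\ .
\end{equation}
Let $\cK(u)\in B((u^{-1}))\otimes\End V$ be a solution of the reflection equation
\begin{equation}\label{RE}
R(u/v)\,\cK_1(u)\,R(uv)\,\cK_2(v)=\cK_2(v)\,R(uv)\,\cK_1(u)\,R(u/v)\ .
\end{equation}
The main example is $B=\Aq$, whose defining relations are~\eqref{RE} for a particular matrix $\cK(u)$ of generating functions; see~\cite{BS10} and~\cite[Def.\,2.1]{BGL}. The form of its entries plays no role below. For all $\bar\varepsilon_\pm,\bar k_\pm\in\C$, a scalar solution of~\eqref{RE} is given by~\cite{dVG93,GZ94}
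\begin{equation}\label{Kbar}
\bar K(u)=\begin{pmatrix}u\bar\varepsilon_-+u^{-1}\bar\varepsilon_+&-\bar k_-\,c(u^2)/c(q)\\-\bar k_+\,c(u^2)/c(q)&u\bar\varepsilon_++u^{-1}\bar\varepsilon_-\end{pmatrix}.
\end{equation}

Choose square roots $\eta_{n,k}$ of $\qbin{n}{k}^{-1}$, equal to $1$ for $n=1$. For $n=2j\geq2$, define $\cE^{(j)}\colon V^{(j)}\to V\otimes V^{(j-\h)}$ by
\begin{equation}\label{calE}
\cE^{(j)}v_k=\frac{\eta_{n,k}}{\eta_{n-1,k}}\;e_0\otimes v_k+\frac{\eta_{n,k}}{\eta_{n-1,k-1}}\;e_1\otimes v_{k-1}\ ,
\end{equation}
where the first term is omitted for $k=n$ and the second for $k=0$. Let $\cF^{(j)}$ be any complex left inverse of $\cE^{(j)}$.

\begin{defn}[\cite{LBG,BGL}]
Starting from $R^{(\h,\h)}=R$ and $\cK^{(\h)}=\cK$, set for $j\geq1$
\begin{align}
R^{(\h,j)}(u)&=\cF^{(j)}_{23}\,R_{13}^{(\h,j-\h)}(uq^{-\h})\,R_{12}(uq^{j-\h})\,\cE^{(j)}_{23}\ ,\label{fusR}\\
\cK^{(j)}(u)&=\cF^{(j)}\,\cK_1(uq^{-j+\h})\,R^{(\h,j-\h)}(u^2q^{-j+1})\,\cK_2^{(j-\h)}(uq^{\h})\,\cE^{(j)}\ .\label{fusK}
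\end{align}
Let $\bar K^{(j)}$ be obtained from $\bar K$ by the same recursion~\eqref{fusK}. For $j\geq\h$, the dual K-matrix and the universal transfer matrix are
\begin{equation}\label{defT}
K^{+(j)}(u)=\frac{\bar K^{(j)}(q^{-1}u^{-1})^t}{f^{(j)}(u)}\ ,\qquad
\bt^{(j)}(u)=\tr\bigl(K^{+(j)}(u)\,\cK^{(j)}(u)\bigr)\ ,
\end{equation}
where $f^{(j)}(u)=\prod_{k=1}^{2j-1}\prod_{\ell=1}^{k}c(u^2q^{k+\ell+2-2j})\,c(u^{-2}q^{-k-\ell+2j})$.
\end{defn}

Write $K^+=K^{+(\h)}$ and $\cP^-=\h(1-\cP)=\h\,\omega^t\omega$. The quantum determinants are
\begin{equation}\label{qdet}
\begin{aligned}
\Gamma(u)&=\tr\bigl(\cP^-\,\cK_1(u)R(qu^2)\cK_2(qu)\bigr)\ ,\\
\Gamma_+(u)&=\tr\bigl(\cP^-\,K^+_1(qu)R(q^{-3}u^{-2})K^+_2(u)\bigr)\ .
\end{aligned}
\end{equation}
For $B=\Aq$, the coefficients of $\Gamma(u)$ are central~\cite{Sk88,BB17,Ter21}.

\subsection{Quantum determinants and crossing}\label{sec:local}
The following identities are classical~\cite{Sk88}. We include their verification.

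\begin{lem}\label{lem:local}
We have
\begin{align}
\omega\,\cK_1(u)R(qu^2)\cK_2(qu)&=\Gamma(u)\,\omega\ ,\label{wK}\\
\omega\,K^+_1(qu)R(q^{-3}u^{-2})K^+_2(u)&=\Gamma_+(u)\,\omega\ ,\label{wKp}\\
\omega_{12}\,R_{01}(z)R_{02}(qz)&=d(z)\,\omega_{12}\ ,\label{wR}
\end{align}
and these remain true if the labels $1$ and $2$ of the matrices are exchanged. Moreover, for any operator $Z$ on a tensor product that acts trivially on the factor $0$,
\begin{equation}\label{cross}
\tr_1\bigl(R_{01}(z)\,Z\,R_{01}(q^{-2}z^{-1})\bigr)=-d(z)\,\tr_1 Z\ .
\end{equation}
\end{lem}

\begin{proof}
Since $R(q^{-1})=-c(q)\,\omega^t\omega$, equation~\eqref{RE} at $v=qu$ shows that the left side of~\eqref{wK} is a multiple of $\omega$. Multiplying on the right by $\h\omega^t$ identifies the multiple as $\Gamma(u)$. The matrix $\bar K^t$ is again of the form~\eqref{Kbar}, and~\eqref{wK} for $\bar K^t$ at the point $q^{-2}u^{-1}$ is~\eqref{wKp}.

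Next write $R(z)=\sum R^{\alpha\beta}(z)\otimes e_{\alpha\beta}$, and put $\sigma_+=e_{01}$, $\sigma_-=e_{10}$. Then $R^{10}=c(q)\sigma_+$, $R^{01}=c(q)\sigma_-$, and
\[
R^{00}=D_+(z)=\diag\bigl(c(qz),c(z)\bigr)\ ,\qquad R^{11}=D_-(z)=\diag\bigl(c(z),c(qz)\bigr)\ .
\]
By~\eqref{d}, these $2\times2$ matrices satisfy
\begin{equation}\label{DD}
D_\pm(z)D_\mp(qz)-c(q)^2\sigma_\pm\sigma_\mp=d(z)\ ,\qquad D_\pm(z)\,\sigma_\pm=\sigma_\pm\,D_\pm(qz)\ .
\end{equation}
The left side of~\eqref{wR} sends $e_\beta\otimes e_\gamma$ to $R^{0\beta}(z)R^{1\gamma}(qz)-R^{1\beta}(z)R^{0\gamma}(qz)$, so the four components of~\eqref{wR} are the four identities~\eqref{DD}.

For~\eqref{cross}, let $Z^{\beta\gamma}$ be the blocks of $Z$ with respect to the factor $1$. They commute with the operators on the factor $0$. The coefficient of $Z^{\beta\gamma}$ on the left side is therefore $\sum_\alpha R^{\alpha\beta}(z)R^{\gamma\alpha}(q^{-2}z^{-1})$. As $D_\pm(q^{-2}z^{-1})=-D_\mp(qz)$, the same four identities show that this sum is $-d(z)$ for $\beta=\gamma$ and $0$ otherwise.

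Finally, the labels may be exchanged because $\omega\cP=-\omega$.
\end{proof}

From now on, \eqref{wK} is the only property of $\cK$ that we use.

\subsection{Fused K-operators as restrictions}\label{sec:X}
For a $2\times2$ matrix function $K$ and parameters $z_1,\dots,z_n$, abbreviate $K_a=K_a(z_a)$ and $R_{ab}=R_{ba}=R_{ab}(z_az_b)$. Define an operator on $V^{\otimes n}$ by
\begin{equation}\label{Theta}
\Theta[K](z_1,\dots,z_n)=C_1C_2\cdots C_n\ ,\qquad C_b=R_{1b}R_{2b}\cdots R_{b-1,b}\,K_b\ .
\end{equation}
An R-matrix commutes with every operator on other tensor factors. Hence
\begin{align}
\Theta[K](z_1,\dots,z_n)&=K_1\,R_{12}\cdots R_{1n}\,\bigl(1\otimes\Theta[K](z_2,\dots,z_n)\bigr)\ ,\label{row}\\
C_aC_{a+1}&=(R_{1a}R_{1,a+1})\cdots(R_{a-1,a}R_{a-1,a+1})\,(K_aR_{a,a+1}K_{a+1})\ .\label{pair}
\end{align}
In each $C_b$ with $b>a+1$, the matrices $R_{ab}$ and $R_{a+1,b}$ are already adjacent. So the tensor factors $a$ and $a+1$ occur in $\Theta[K]$ only inside the \emph{blocks}
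\begin{equation}\label{blocks}
R_{ia}R_{i,a+1}\quad(i\neq a,a+1)\qquad\text{and}\qquad K_aR_{a,a+1}K_{a+1}\ .
\end{equation}

\begin{example}
For $n=3$ we have $\Theta[K]=(K_1R_{12}K_2)(R_{13}R_{23})K_3=K_1(R_{12}R_{13})(K_2R_{23}K_3)$.
\end{example}

Let $n=2j$ and $p_a=q^{a-j-\h}$. We call $(zp_1,\dots,zp_n)$ the \emph{string} of length $n$ centred at $z$. Deleting its last entry leaves the string centred at $zq^{-\h}$, and deleting its first entry leaves the one centred at $zq^{\h}$. Put $x_a=up_a$ and $\bar x_a=(qx_a)^{-1}$. For $0\leq m\leq n$ set
\begin{equation}\label{XY}
X_m=\Theta[\cK](x_1,\dots,x_m)\ ,\quad
Y_m=\frac{\Theta[\bar K](\bar x_1,\dots,\bar x_m)^t}{f_m}\ ,\quad
f_m=\prod_{1\leq a<b\leq m}\bigl(-d(x_ax_b)\bigr)\ ,
\end{equation}
with empty products equal to $1$. The substitution $(a,b)=(\ell,k+1)$ shows that $f_n=f^{(j)}(u)$.

\begin{lem}\label{lem:blocks}
Let $1\leq a<n$. Each block $Z$ of $X_n$, and each transposed block $Z$ of $Y_n$, satisfies $\omega_{a,a+1}Z=\lambda\,\omega_{a,a+1}$, with $\lambda$ as follows:
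\[
\begin{array}{c|cc}
&\text{R-block with index }i&\text{K-block}\\ \hline
X_n&d(x_ix_a)&\Gamma(x_a)\\
Y_n&d(x_ix_{a+1})&\Gamma_+(x_a)
\end{array}
\]
In particular, $X_n$ and $Y_n$ preserve $S^n$ and $S^{n-1}\otimes V$.
\end{lem}

\begin{proof}
The first row is~\eqref{wR} and~\eqref{wK}, since $x_{a+1}=qx_a$. The transposed blocks of $Y_n$ are $R_{i,a+1}(z)R_{ia}(qz)$ with $z=q^{-2}(x_ix_{a+1})^{-1}$, and $K^+_{a+1}(qx_a)R_{a,a+1}(q^{-3}x_a^{-2})K^+_a(x_a)$. So the second row follows from~\eqref{wR}, \eqref{d} and~\eqref{wKp}. Thus $X_n$ and $Y_n$ preserve every $\ker\omega_{a,a+1}$. The intersection of these kernels over $a<n$ is $S^n$, and over $a<n-1$ it is $S^{n-1}\otimes V$.
\end{proof}

Let $s_k\in V^{\otimes n}$ be the sum of the basis tensors that contain $e_1$ exactly $k$ times. Define $E_n\colon V^{(j)}\to V^{\otimes n}$ by $E_nv_k=\eta_{n,k}s_k$. This map is injective with image $S^n$, and~\eqref{calE} says that
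\begin{equation}\label{EE}
E_n=(1\otimes E_{n-1})\,\cE^{(j)}\ .
\end{equation}
We say that $Z$ \emph{restricts to} $L$ if $ZE_n=E_nL$. Permuting the $n$ tensor factors in $Z$ does not change its restriction.

\begin{prop}\label{prop:X}
The operator $X_n$ restricts to $\cK^{(j)}(u)$.
\end{prop}

\begin{proof}
Suppose that $Z$ restricts to $L$ and that $Z(1\otimes E_{n-1})=(1\otimes E_{n-1})L'$. Then $L'\cE^{(j)}=\cE^{(j)}L$ by~\eqref{EE}, so $L=\cF^{(j)}L'\cE^{(j)}$. We use this in two inductions on $n$, both trivial for $n=1$.

First, $R_{01}(zp_1)\cdots R_{0n}(zp_n)$ restricts, in the factors $1,\dots,n$, to $R^{(\h,j)}(z)$. Indeed, it preserves $V\otimes S^n$ by~\eqref{wR}. A cyclic permutation of the factors turns it into
\[
\bigl(R_{02}(zp_1)\cdots R_{0n}(zp_{n-1})\bigr)\,R_{01}(zq^{j-\h})\ .
\]
By induction the bracket restricts, in the factors $2,\dots,n$, to $R^{(\h,j-\h)}(zq^{-\h})$. We obtain the recursion~\eqref{fusR}.

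Second, $X_n$ preserves $S^n$ by Lemma~\ref{lem:blocks}. Write it as in~\eqref{row}. Here $x_1=uq^{-j+\h}$, the string $(x_1x_2,\dots,x_1x_n)$ is centred at $u^2q^{-j+1}$, and $(x_2,\dots,x_n)$ is centred at $uq^{\h}$. We obtain the recursion~\eqref{fusK}.
\end{proof}

\subsection{Dual K-matrices as restrictions}\label{sec:Y}
The definition~\eqref{defT} transposes after fusing, whereas $Y_n$ is transposed before it is restricted. The two orders give the same result.

\begin{prop}\label{prop:Y}
The operator $Y_n$ restricts to $K^{+(j)}(u)$.
\end{prop}

\begin{proof}
Put $\phi(\tau)=e_0+\tau e_1$. For indeterminates $w=(w_1,\dots,w_n)$, let $E(w)$ be the matrix whose $k$th column is $\eta_{n,k}$ times the coefficient of $\tau^k$ in $\phi(\tau p_1w_1)\otimes\dots\otimes\phi(\tau p_nw_n)$. With inverses taken entrywise, we have
\begin{equation}\label{norm}
E(p^{-1})=E_n\ ,\qquad E(p)^tE_n=1\ .
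\end{equation}
The second equality is the $q$-binomial theorem $\prod_a(1+\tau p_a^2)=\sum_k\qbin{n}{k}\tau^k$. Let $\bar u=(qu)^{-1}$. We claim that the Laurent polynomial matrix
\[
Z(w)=E(w)^t\;\Theta[\bar K](\bar uw)\;E(w^{-1})
\]
is invariant under permutations of $w_1,\dots,w_n$.

Let $w'$ be $w$ with $w_a$ and $w_{a+1}$ exchanged. Put $z=w_{a+1}/w_a$ and $r=\cP_{a,a+1}R_{a,a+1}(z)$, so that $r^t=r$. Applying~\eqref{YB} and~\eqref{RE} to the blocks~\eqref{blocks} gives
\[
\Theta[\bar K](\bar uw)\;r=r\;\Theta[\bar K](\bar uw')\ .
\]
The equalities $qz\,c(z)+c(q)=z\,c(qz)$ and $qz\,c(q)+c(z)=q\,c(qz)$ show that
\[
\cP R(z)\bigl(\phi(\tau)\otimes\phi(qz\tau)\bigr)=c(qz)\;\phi(z\tau)\otimes\phi(q\tau)\ .
\]
Hence $rE(w)=c(qz)E(w')$ and $rE(w'^{-1})=c(qz)E(w^{-1})$. It follows that
\[
c(qz)\,Z(w)=E(w)^t\,\Theta[\bar K](\bar uw)\,r\,E(w'^{-1})=E(w)^t\,r\,\Theta[\bar K](\bar uw')\,E(w'^{-1})=c(qz)\,Z(w')\ ,
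\]
which proves the claim.

The sequence $p^{-1}$ is $p$ read backwards, so $Z(p)=Z(p^{-1})$. By~\eqref{norm} and Proposition~\ref{prop:X} for $\bar K$, we have $Z(p)=\bar K^{(j)}(\bar u)$. Since $\bar up_a^{-1}=\bar x_a$, we also have $Z(p^{-1})^t=f_n\,E(p)^tY_nE_n$. By Lemma~\ref{lem:blocks} and~\eqref{norm}, this is $f_n$ times the restriction of $Y_n$. That restriction is therefore $\bar K^{(j)}(\bar u)^t/f_n=K^{+(j)}(u)$.
\end{proof}

\section{The universal TT-relations}\label{sec3}
We now establish properties (i) and (ii) of the introduction and deduce the main result. Put
\begin{equation}\label{delta}
\delta(u)=\frac{\Gamma(u)\,\Gamma_+(u)}{d(qu^2)}\ .
\end{equation}

\begin{thm}\label{main}
Let $\cK(u)\in B((u^{-1}))\otimes\End V$ satisfy the reflection equation~\eqref{RE}, or only its consequence~\eqref{wK}. Let $\bar\varepsilon_\pm,\bar k_\pm\in\C$ be arbitrary. Then, for all $j\in\h\mathbb{N}_+$,
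\begin{equation}\label{TTgen}
\bt^{(j)}(u)=\bt^{(j-\h)}(uq^{-\h})\,\bt^{(\h)}(uq^{j-\h})+\bt^{(j-1)}(uq^{-1})\,\delta(uq^{j-\tha})\ ,
\end{equation}
with $\bt^{(0)}=1$ and $\bt^{(-\h)}=0$. In particular, the universal TT-relations~\eqref{TT} hold for $\Aq$.
\end{thm}

\begin{proof}
The case $j=\h$ is trivial, so let $n=2j\geq2$. Put $M_m=X_mY_m$. The entries of $Y_m$ are scalar, and $(x_1,\dots,x_m)$ is the string centred at $uq^{(m-n)/2}$. So Propositions~\ref{prop:X} and~\ref{prop:Y} give
\begin{equation}\label{traces}
\tr\bigl(M_m|_{S^m}\bigr)=\bt^{(m/2)}\bigl(uq^{(m-n)/2}\bigr)\ ,\qquad 0\leq m\leq n\ .
\end{equation}

\smallskip
\noindent\emph{Removing one factor.}
Write $R_{in}=R_{in}(x_ix_n)$ and $\bar R_{in}=R_{in}\bigl(q^{-2}(x_ix_n)^{-1}\bigr)$. By~\eqref{Theta} and~\eqref{XY},
\[
M_n=\frac{f_{n-1}}{f_n}\;X_{n-1}\,\Bigl(R_{1n}\cdots R_{n-1,n}\;\cK_n(x_n)K^+_n(x_n)\;\bar R_{n-1,n}\cdots\bar R_{1n}\Bigr)\,Y_{n-1}\ .
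\]
Take the trace over the factor $n$. By~\eqref{cross}, the pairs $R_{in},\bar R_{in}$ can be removed one at a time, starting from $i=1$. Each pair leaves the factor $-d(x_ix_n)$, and the product of these factors is $f_n/f_{n-1}$. Since $Y_{n-1}$ is scalar, we get
\begin{equation}\label{one}
\tr_nM_n=M_{n-1}\,\bt^{(\h)}(x_n)\ .
\end{equation}

\smallskip
\noindent\emph{Removing two factors.}
Write $\omega=\omega_{n-1,n}$. By~\eqref{pair} and Lemma~\ref{lem:blocks} with $a=n-1$,
\begin{align*}
\omega X_n&=\Bigl(\prod_{i\leq n-2}d(x_ix_{n-1})\Bigr)\,X_{n-2}\,\Gamma(x_{n-1})\,\omega\ ,\\
\omega Y_n&=\frac{f_{n-2}}{f_n}\Bigl(\prod_{i\leq n-2}d(x_ix_n)\Bigr)\,Y_{n-2}\,\Gamma_+(x_{n-1})\,\omega\ .
\end{align*}
We have $f_n/f_{n-2}=-d(x_{n-1}x_n)\prod_{i\leq n-2}d(x_ix_{n-1})d(x_ix_n)$. So the products over $i$ cancel, and
\begin{equation}\label{two}
\omega M_n=-M_{n-2}\,\delta(x_{n-1})\,\omega\ .
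\end{equation}

\smallskip
\noindent\emph{Comparing traces.}
By Lemma~\ref{lem:blocks}, $M_n$ preserves $S^{n-1}\otimes V$ and its subspace $S^n$. The map $\omega$ sends $S^{n-1}\otimes V$ into $S^{n-2}$ with kernel $S^n$. These three spaces have dimensions $2n$, $n-1$ and $n+1$, so the map is onto and~\eqref{exact} is exact. By~\eqref{two}, $M_n$ acts on the quotient $S^{n-2}$ as $-M_{n-2}\,\delta(x_{n-1})$. Now compute the trace of $M_n$ over $S^{n-1}\otimes V$, first by~\eqref{one} and then by~\eqref{exact}:
\[
\tr\bigl(M_{n-1}|_{S^{n-1}}\bigr)\,\bt^{(\h)}(x_n)=\tr\bigl(M_n|_{S^n}\bigr)-\tr\bigl(M_{n-2}|_{S^{n-2}}\bigr)\,\delta(x_{n-1})\ .
\]
By~\eqref{traces} this is~\eqref{TTgen}, because $x_n=uq^{j-\h}$ and $x_{n-1}=uq^{j-\tha}$.

Finally, $d(qx_{n-1}^2)=c(u^2q^{2j-2})\,c(u^2q^{2j})$, and $\Gamma(u)$ is central for $B=\Aq$. This gives~\eqref{TT}.
\end{proof}

\begin{rem}
The Yang--Baxter and reflection equations at generic arguments were used only in Proposition~\ref{prop:Y}, and only for scalar matrices. The role of that proposition is to match the definition~\eqref{defT}. It is not needed if the dual K-matrix is defined as the restriction of $Y_n$.
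\end{rem}

\section{Further applications}\label{sec4}
The recursion~\eqref{TTgen} is that of a continuant, and Euler's rule for continuants solves it.

\begin{cor}
Assume the hypotheses of Theorem~\ref{main}. Consider the ways of cutting $1,\dots,2j$ into singletons $\{a\}$ and pairs $\{a,a+1\}$. Give a singleton the weight $\bt^{(\h)}(x_a)$ and a pair the weight $\delta(x_a)$. Then $\bt^{(j)}(u)$ is the sum, over all such cuttings, of the product of the weights taken from left to right. Moreover,
\begin{equation}\label{second}
\bt^{(j)}(u)=\bt^{(\h)}(uq^{-j+\h})\,\bt^{(j-\h)}(uq^{\h})+\delta(uq^{-j+\h})\,\bt^{(j-1)}(uq)\ .
\end{equation}
\end{cor}

\begin{proof}
Sorting the cuttings by their last piece shows that the sum obeys~\eqref{TTgen}, with the same initial values. Sorting them by their first piece gives~\eqref{second}.
\end{proof}

For $\Aq$, the series $\bt^{(\h)}(u)$ and $\bt^{(\h)}(v)$ commute~\cite{Sk88} and $\delta(u)$ is central. By the corollary, all the $\bt^{(j)}$ then commute with each other, and~\eqref{second} becomes the second TT-relation of~\cite[Rem.\,3.5]{BGL}.

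Likewise, the results that~\cite{BGL} deduces from~\eqref{TT} no longer depend on a conjecture. They include the TT-relations for the $q$-Onsager algebra~\cite[Sec.\,3.4]{BGL}, those for open spin chains~\cite[Prop.\,5.2]{BGL}, and the T- and Y-systems~\cite[Sec.\,7.1]{BGL}. The present argument does not address the existence of the universal K-matrix itself, nor the formal limit $j\to\infty$ used for the universal TQ-relations in~\cite[Sec.\,7.2]{BGL}.

\appendix
\section{The maps \texorpdfstring{$\cE^{(j)}$ and $\cF^{(j)}$}{E(j) and F(j)}}\label{appA}
Let $n=2j$ and $B_{j,j'}=\sqrt{[j+j']_q\,[j-j'+1]_q}$. In~\cite[App.\,A]{BGL} the non-zero entries of $\cE^{(j)}$ are
\[
\cE^{(j)}_{1+k,1+k}=\prod_{i=0}^{k-1}\frac{B_{j-\h,j-\h-i}}{B_{j,j-i}}\quad(0\leq k<n)\ ,\qquad
\cE^{(j)}_{n+k,1+k}=[k]_q\,\frac{\cE^{(j)}_{k,k}}{B_{j,j+1-k}}\quad(1\leq k\leq n)\ .
\]
Put $\eta_{n,k}=[k]_q!\big/\prod_{i=0}^{k-1}B_{j,j-i}$. Since $B_{j,j-i}^2=[n-i]_q[i+1]_q$, we have $\eta_{n,k}^2=\qbin{n}{k}^{-1}$. The two entries above equal $\eta_{n,k}/\eta_{n-1,k}$ and $\eta_{n,k}/\eta_{n-1,k-1}$, in agreement with~\eqref{calE}. The map $\cF^{(j)}$ of~\cite{BGL} is one particular left inverse of $\cE^{(j)}$.

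\end{document}
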